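\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\Proof}{{\it Proof. }}
\newcommand{\QED}{\hfill $Q.E.D.$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Fano varieties which are isolated for Q.E.D. equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese's A.Q.E.D. equivalence allows one to modify a complete variety with canonical singularities by birational maps, by algebraic deformations and degenerations, and by quasi-\'etale covers and quotients. All uniruled surfaces are equivalent to the plane, and Catanese asked whether rationally connected varieties are always equivalent to projective space.

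We show that this fails in the strongest possible way. For every large $n$ there are at least $2^{n^2/11}$ terminal Fano $n$-folds whose whole equivalence class consists of one birational class. This answers positively his question on the existence of isolated varieties, and negatively his question on ruled quasi-\'etale covers. The examples are rigid weighted hypersurfaces, whose exponents are chosen at random.

In the opposite direction, we show that every threefold with a conic bundle or a del Pezzo fibration is equivalent to $\PP^3$. Hence uniruled threefolds fall into finitely many classes.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Q.E.D. classification of complex varieties of Kodaira dimension $-\infty$. We recall the definition given by Catanese in \cite{cat}.

\begin{df}
A.Q.E.D. equivalence is the smallest equivalence relation on complete varieties with canonical singularities which identifies
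\begin{itemize}
\item[(1)] birational varieties;
\item[(2)] the fibres of a proper flat algebraic family over a connected base, provided that all fibres are varieties with canonical singularities;
\item[(3)] the source and the target of a quasi-\'etale morphism, that is, of a surjective morphism which is \'etale outside a subset of codimension $\geq 2$ of the source.
\end{itemize}
A variety is {\bf isolated} if every variety equivalent to it is birational to it.
\end{df}

For curves, and for surfaces which are not of general type, the Kodaira dimension determines the class \cite{cat}. The relation also erases the classical distinctions among Fano varieties: cubic and quartic threefolds degenerate to rational varieties with canonical singularities. This makes it plausible that all uniruled varieties of a given dimension should form one class. The following questions are posed in \cite{cat}.

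\begin{itemize}
\item[(a)] (First half of the quasi-\'etale unirationality question.) Is a smooth projective $n$-fold $X$ with $H^0(X,(\Omega^1_X)^{\otimes m})=0$ for all $m>0$, for instance a rationally connected one, equivalent to $\PP^n$?
\item[(b)] (Question 6.) Does every variety of Kodaira dimension $-\infty$ have a deformation with a ruled quasi-\'etale cover?
\item[(c)] (Question 3.) Do isolated varieties exist?
\end{itemize}

For (c), Catanese proposed to look among rigid varieties of general type. Our main theorem finds isolated varieties at the other end of the classification.

\begin{teo}\label{main}
For every sufficiently large $n$ there are at least $2^{n^2/11}$ pairwise non birational Fano varieties $F$ of dimension $n$ such that
\begin{itemize}
\item $F$ is $\Q$-factorial and terminal, of Picard number $1$;
\item $F$ is infinitesimally rigid and birationally superrigid;
\item $F$ is isolated.
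\end{itemize}
\end{teo}

The varieties and the families in a chain of equivalences starting from $F$ are not required to be projective.

\begin{cor}\label{answers}
In every sufficiently large dimension, the answer to (a) and (b) is negative and the answer to (c) is positive.
\end{cor}

The birational class of $F$ is rigid even if one allows arbitrary singularities, as long as the nearby fibres are uniruled.

\begin{teo}\label{nearby}
The varieties $F$ of Theorem \ref{main} have also the following property. Let $\Y\to T$ be a proper morphism of a normal variety onto a smooth curve, with irreducible uniruled general fibres. Assume that some fibre has a component of multiplicity one which is birational to $F$. Then, after a finite base change, $\Y$ is birational to $F\times T$ over $T$.
\end{teo}

In dimension three, on the contrary, the expected picture holds up to finitely many classes.

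\begin{teo}\label{three}
A threefold which is birational to a conic bundle, or to a del Pezzo fibration over a curve, is A.Q.E.D.-equivalent to $\PP^3$. Uniruled threefolds form finitely many A.Q.E.D. classes.
\end{teo}

Rigidity and birational superrigidity do not by themselves prove that $F$ is isolated. Another birational model of $F$ might have new deformations or new quasi-\'etale covers, and a rigid variety may still degenerate. In Section 2 we show that none of this happens when all discrepancies of $F$ are at least $1$ and its global log canonical threshold exceeds $2$.

Section 3 reduces the existence of such an $F$ to arithmetic conditions on a matrix $(b_{\ell p})$ of zeros and ones. Its rows and columns are indexed by disjoint sets of primes $\Lambda$ and $P$, and $F$ is the weighted hypersurface
$$\sum_{p\in P}x_p^p+\sum_{\ell\in\Lambda}x_\ell^\ell\prod_{p\in P}x_p^{b_{\ell p}}=0 .$$
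Since the exponents are distinct primes, every automorphism of prime order will be a reflection, and this rules out quasi-\'etale quotients. In Section 4 we satisfy the arithmetic conditions by a random choice of the matrix.

A few words on earlier work. Our hypothesis strengthens Pukhlikov's divisorial canonicity \cite{puk}, and part of Lemma \ref{logfano} is the usual Noether--Fano argument. The use of log canonical thresholds to compare special fibres of birational families is found in \cite{puk,che}. Multiplicity estimates for divisors on weighted hypersurfaces go back to Johnson and Koll\'ar \cite{jk}. Exceptional Fano hypersurfaces of high dimension are constructed in \cite{tot,elw}, with singularities much worse than canonical, and terminal ones of very small volume in \cite{etw}. The Galois closure argument of Section 2, and the use of diagonal actions in Section 5, come from \cite{cat}. We know of no earlier example of a rationally connected variety which is not equivalent to projective space.

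\section{A criterion for being isolated}

For a prime divisor $E$ over a variety $X$, we write $A_X(E)$ for its log discrepancy, that is, the discrepancy plus one. We say that $E$ {\bf lies on} $X$ if its centre is a divisor. For a Fano variety $F$ we set
$$\alpha(F):=\inf A_F(E)/\ord_E(D),$$
where the infimum is over all $E$ and all effective $\Q$-divisors $D\sim_\Q -K_F$.

We shall use the following results.

\begin{itemize}
\item (Negativity lemma, \cite[3.39]{km}.) If $q$ is a proper birational morphism of normal varieties, $-B$ is $q$-nef and $q_*B\geq0$, then $B\geq 0$.
\item (\cite{bchm}.) Let $(W,\Gamma)$ be a $\Q$-factorial klt pair, projective over a quasi-projective variety $Z$. If $W\to Z$ is birational, some $(K_W+\Gamma)$-MMP over $Z$ ends with a minimal model. If $K_W+\Gamma$ is not pseudoeffective over $Z$, some such MMP ends with a Mori fibre space.
\item (Kawamata's theorem, \cite{kaw}.) If a fibre of a flat morphism to a smooth curve has canonical singularities, then near this fibre the total space and all the fibres have canonical singularities.
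\end{itemize}

Throughout this section $F$ is a $\Q$-factorial Fano variety of Picard number $1$ and dimension $\geq2$ such that
\begin{itemize}
\item[(F1)] $A_F(E)\geq2$ for every exceptional divisor $E$ over $F$;
\item[(F2)] $\alpha(F)>2$;
\item[(F3)] every first order deformation of $F$ is trivial;
\item[(F4)] the smooth locus of $F$ has trivial algebraic fundamental group;
\item[(F5)] every nontrivial finite subgroup of $\Aut(F)$ contains a nontrivial element which fixes a divisor pointwise.
\end{itemize}

Let $D\sim_\Q-K_F$ be effective. By (F2) we have $\ord_E(D)<A_F(E)/2$ for all $E$, so that (F1) gives

\medskip
$(*)$ {\em the coefficients of $D$ are $<1/2$, and every exceptional divisor over $F$ has strictly positive discrepancy with respect to $(F,D)$.}

\begin{lem}\label{survive}
Let $Y$ be a complete variety with canonical singularities, birational to $F$. Then every prime divisor of $F$ lies on $Y$.
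\end{lem}

\Proof
Let $\pi:W\to F$ and $q:W\to Y$ be a common resolution. Suppose that the strict transform $Q_W$ of a prime divisor $Q\subset F$ is $q$-exceptional, and choose $c>0$ with $cQ\sim_\Q-K_F$. By $(*)$, $K_W+cQ_W\sim_\Q E'$, with $E'$ effective and $\pi$-exceptional. Also $K_W=q^*K_Y+E''$, with $E''$ effective and $q$-exceptional.

Thus $E'-E''-cQ_W$ is numerically trivial over $Y$ and has effective direct image. By the negativity lemma it is effective. But its coefficient along $Q_W$ is at most $-c$.
\QED

\begin{lem}\label{logfano}
Let $S$ be a normal variety with a birational map to $F$. Let $S\to V$ be a surjective projective morphism with $\dim V<\dim S$, and let $\Delta\geq0$ be a $\Q$-divisor such that $-(K_S+\Delta)$ is ample over $V$.

Then $V$ is a point, the map $S\dashrightarrow F$ is an isomorphism, and the coefficients of $\Delta$ are $<1/2$.
\end{lem}

\Proof
The general fibres of $S\to V$ are uniruled by \cite{mm}. If $\dim V>0$, a nonconstant rational function on $V$ gives a resolution $\pi:W\to F$ and a morphism $W\to\PP^1$ whose general fibre $G$ has uniruled components. Applying $(*)$ to a multiple of $\pi_*G$, we get $K_W+cG\sim_\Q E'$, with $E'$ effective and exceptional. Then $K_G\sim_\Q E'|_G\geq0$, which is absurd. Hence $V$ is a point.

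Choose an effective $\Theta\sim_\Q-(K_S+\Delta)$, and let $\sigma:S'\to S$ be a minimal model over $S$ of a resolution. The variety $S'$ is projective, $\Q$-factorial and terminal. Write
$$K_{S'}+\Delta'=\sigma^*(K_S+\Delta+\Theta)\sim_\Q0 .$$
Since $K_{S'}$ is $\sigma$-nef, the negativity lemma gives $\Delta'\geq0$.

By Lemma \ref{survive}, $S'\dashrightarrow F$ is a birational contraction. So the image $D$ of $\Delta'$ is effective, $D\sim_\Q-K_F$, and the pairs $(S',\Delta')$ and $(F,D)$ have the same discrepancies. The prime divisors of $S'$ have discrepancy $\leq0$ for these pairs, hence by $(*)$ they lie on $F$.

Thus $S'\dashrightarrow F$ is an isomorphism in codimension one. As $F$ has Picard number $1$, it is an isomorphism, and then so is $\sigma$. Finally $\Delta\leq D$, and $(*)$ bounds the coefficients.
\QED

In particular $F$ is birationally superrigid, it is not ruled, and $\Bir(F)=\Aut(F)$.

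We turn to families. Let $W$ be a smooth variety with a morphism to a smooth curve $T$. Assume that the fibre $W_0$ has simple normal crossing support, and has a component $S$ birational to $F$. We set
\begin{equation}\label{gamma}
\Gamma:=S+\tfrac12\,\big((W_0)_{\rm red}-S\big).
\end{equation}
The pair $(W,\Gamma)$ is plt. For small $\epsilon>0$ the pair $(W,\Gamma-\epsilon W_0)$ is klt, and $W_0$ is numerically trivial over $T$. Hence the quoted results of \cite{bchm} apply to $(W,\Gamma)$, for any projective morphism $W\to Z$ of quasi-projective varieties over $T$.

\begin{lem}\label{nocontr}
No step of a $(K_W+\Gamma)$-MMP over $Z$ contracts $S$.
\end{lem}

\Proof
Suppose that an extremal ray $R$ contracts $S$, and keep the same notation on the model where this happens. There the pair is $\Q$-factorial and plt, so $S$ is normal. We have $S\cdot R<0$ and $W_0\cdot R=0$. So some other component of $W_0$ meets $S$, necessarily along a divisor $Q$ of $S$.

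Write $(K_W+\Gamma)|_S=K_S+\Delta$. By the formula for the different \cite[Chapter 16]{flips}, $\Delta$ is effective, and its coefficient along $Q$ has the form $(m-1+k/2)/m$ with integers $m,k\geq1$. This number is $\geq1/2$. Since $-(K_S+\Delta)$ is ample over the image of $S$, we contradict Lemma \ref{logfano}.
\QED

\begin{prop}\label{small}
The conclusion of Theorem \ref{nearby} holds for $F$.
\end{prop}

\Proof
Take a resolution $W\to\Y$, projective over $T$, such that the fibre $W_0$ in question has simple normal crossing support. Let $S$ be the given component, and define $\Gamma$ by (\ref{gamma}).

As the general fibres are uniruled, a $(K_W+\Gamma)$-MMP over $T$ ends with a Mori fibre space $g:W'\to Z$. By Lemma \ref{nocontr}, $S$ lies on $W'$. The ray contracted by $g$ is spanned by curves in the general fibres over $T$, which do not meet $S$. Hence $S$ is the pull back of a $\Q$-Cartier divisor on $Z$, and $S\to g(S)$ has fibres of positive dimension.

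By adjunction and Lemma \ref{logfano}, $S\cong F$ and the divisor $g(S)$ is a point. Therefore $Z=T$, and $S$ is the only component of $W'_0$. It has multiplicity one and $W'$ is normal, so $W'_0\cong F$ as a scheme.

By (F3) this isomorphism extends, order by order, to a trivialization of $W'$ over the formal neighbourhood of $0$. Thus the scheme ${\rm Isom}_T(F\times T,W')$, which is locally of finite type, dominates $T$. It acquires a rational section after a finite base change.
\QED

\begin{prop}\label{limit}
Let $X$ be a variety with canonical singularities, with a nonconstant morphism to a smooth curve $T$. Let $S$ be a divisor over $X$ which is birational to $F$ and has multiplicity one in the pull back of a fibre $X_0$. Then $S$ lies on $X$.
\end{prop}

\Proof
Suppose that $S$ is exceptional. We may take $X$ affine. Choose a log resolution $W$ of $(X,X_0)$ containing $S$, define $\Gamma$ by (\ref{gamma}), and run an MMP over $X$. We reach a minimal model $q:(W',\Gamma')\to X$, on which $S$ still lies.

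Write $K_{W'}=q^*K_X+E''$, where $E''\geq0$ is exceptional. The divisor
$$B:=E''+\Gamma'-\tfrac12W'_0$$
is $q$-nef, and $q_*B=\frac12((X_0)_{\rm red}-X_0)\leq0$. Hence $B\leq0$. But the coefficient of $S$ in $B$ is at least $1/2$.
\QED

\begin{teo}\label{criterion}
A Fano variety $F$ as above is isolated.
\end{teo}

\Proof
We show that the operations (2) and (3) preserve the property of being birational to $F$.

\smallskip
Step I) {\em Deformations.} Joining points of the base by a chain of curves and normalizing, we reduce to a family $\Y\to T$ over a smooth connected curve, with $Y_0$ birational to $F$.

We claim that the general fibre is uniruled. By Lemma \ref{survive}, $Y_0$ contains a smooth open set $U\subset F$ whose complement in $F$ has codimension $\geq2$. The variety $\Y$ is smooth along $U$. General complete intersection curves $C$ of a fixed degree in $F$ lie in $U$, and $K_\Y\cdot C=K_F\cdot C<0$.

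Let $H$ be the image in $\Y$ of an ample divisor on a resolution which is projective over $T$. If the claim is false, then the canonical class of the generic fibre of this resolution is pseudoeffective \cite{bdpp}. So for each rational $\epsilon>0$ the divisor $K_\Y+\epsilon H$ is $\Q$-linearly equivalent, modulo fibres, to an effective divisor which does not contain $Y_0$. Taking $C$ general, we get $(K_\Y+\epsilon H)\cdot C\geq0$ for all $\epsilon$. This contradiction proves the claim.

By Proposition \ref{small} we may assume, after a finite base change, that $\Y$ is birational to $F\times T$ over $T$. By Kawamata's theorem $\Y$ has canonical singularities. For each $t\in T$, Proposition \ref{limit} shows that the divisor $F\times\{t\}$ lies on $\Y$. It is therefore birational to $Y_t$.

\smallskip
Step II) {\em Quasi-\'etale morphisms.} Let $Y\to Y'$ be quasi-\'etale, and let $\Omega$ be the Galois closure of $\C(Y)/\C(Y')$. The prime divisors of $Y$ give exactly the valuations above the prime divisors of $Y'$, and they are unramified. So $\Omega$ is unramified over all prime divisors of $Y'$ and of $Y$. On the other hand, by purity and (F4), a finite extension of $\C(F)$ which is unramified over all prime divisors of $F$ is trivial.

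If $Y'$ is birational to $F$, Lemma \ref{survive} now gives $\Omega=\C(Y')$, and we are done.

If $Y$ is birational to $F$, it gives $\Omega=\C(Y)$. Then $\C(Y')=\C(F)^G$ for a finite subgroup $G$ of $\Bir(F)=\Aut(F)$. If $G$ were nontrivial, (F5) would yield a ramified prime divisor of $F$. This divisor lies on $Y$ by Lemma \ref{survive}, a contradiction.
\QED

\section{Hypersurfaces with prime exponents}

Let $P$ and $\Lambda$ be disjoint finite sets of odd primes, and set $I:=P\cup\Lambda$, $N:=|I|$. Let $(b_{\ell p})_{\ell\in\Lambda,\,p\in P}$ be a matrix with entries in $\{0,1\}$. In variables $x_i$, $i\in I$, consider
$$M_p:=x_p^p,\qquad M_\ell:=x_\ell^\ell\prod_px_p^{b_{\ell p}},\qquad f:=\sum_{i\in I}M_i .$$
Let $e_j\in\Z^I$ be the vector whose $i$-th entry is the exponent of $x_j$ in $M_i$. The vectors $e_j$ are linearly independent. Define
$$w_p:=\frac1p,\qquad w_\ell:=\frac1\ell\Big(1-\sum_p\frac{b_{\ell p}}p\Big),$$
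$$r_p:=\frac1p\Big(1-\sum_\ell\frac{b_{\ell p}}\ell\Big),\qquad r_\ell:=\frac1\ell .$$
If $x_i$ has weight $w_i$, every $M_i$ has weight $1$. The $r_i$ are the weights of the transposed polynomial of Berglund and H\"ubsch \cite{bh}: we have $\langle r,e_j\rangle=1$ for all $j$. Since $\sum w_je_j=(1,\dots,1)$, we may define $\delta$ by
$$\sum_iw_i=\sum_ir_i=1+\delta .$$

\begin{df}\label{adm}
The datum $(P,\Lambda,b)$ is {\bf admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $\sum_pb_{\ell p}\,p^{-1}\equiv1 \pmod\ell$ for every $\ell\in\Lambda$.
\item[(A2)] $3\in\Lambda$, $|P|\geq5$ and $\sum_p1/p<1/2$. For each $p\in P$ we have $\sum_\ell b_{\ell p}\geq4$ and $\sum_\ell b_{\ell p}/\ell\leq3/4$.
\item[(A3)] $0<\delta<w_{\min}/200$, where $w_{\min}:=\min_iw_i$.
\item[(A4)] The $M_i$ are the only monomials of weight $1$.
\item[(A5)] If $m\in\Z^I$ satisfies $\min_im_i=0$, $\langle r,m\rangle<2$ and
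\begin{equation}\label{lattice}
m_\ell\equiv\sum_pb_{\ell p}\,m_p\,p^{-1}\pmod\ell\quad\text{for all }\ell\in\Lambda,
\end{equation}
then $m=0$ or $m=e_j$ for some $j$.
\end{itemize}
\end{df}

Note that (A2) implies
\begin{equation}\label{lower}
w_\ell>\frac1{2\ell},\qquad r_p\geq\frac1{4p}.
\end{equation}
Put $d:=\prod_{p\in P}p$. For an admissible datum the numbers $a_i:=dw_i$ are positive integers, by (A1). We give $x_i$ degree $a_i$ and set
$$R:=\C[x_i:i\in I]/(f),\qquad C:={\rm Spec}\,R,\qquad F:={\rm Proj}\,R .$$

\begin{teo}\label{hyper}
For an admissible datum, $F$ is a $\Q$-factorial Fano variety of dimension $N-2$ and Picard number $1$, and it satisfies (F1)--(F5).
\end{teo}

\Proof
Step I) {\em Divisors and covers.} The polynomials $x_j\partial_jf$ span the same vector space as the $M_i$. So at a singular point of $C$ all the $x_p$ vanish, and ${\rm Sing}\,C$ has codimension $\geq4$ in $C$. In particular $R$ is a normal domain. A local complete intersection which is regular in codimension $3$ is locally factorial \cite[XI, 3.14]{sga}. Being graded, $R$ is therefore factorial.

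Every prime fails to divide at least five of the $a_i$. Indeed, a prime outside $P$ divides no $a_p$, while $p\in P$ divides neither $a_p$ nor any $a_\ell$ with $b_{\ell p}=1$. Let $C^0\subset C$ be the set of smooth points with trivial stabilizer in $\C^*$, and let $U:=C^0/\C^*$. The complements of $C^0$ in $C$ and of $U$ in $F$ have codimension $\geq4$. The set $U$ is smooth, and it contains all the points where at most one coordinate vanishes.

It follows that ${\rm Cl}(F)$ is generated by $\hol_F(1)$, and that every effective divisor is cut out by a homogeneous element of $R$. By adjunction $K_F$ is the class of $\hol_F(d-\sum a_i)=\hol_F(-d\delta)$. So $F$ is $\Q$-factorial of Picard number $1$, and $-K_F$ is ample.

On a local complete intersection, finite \'etale covers extend across closed sets of codimension $\geq3$ \cite[X, 3.4]{sga}. Since $C$ is contractible, $C^0$ has no nontrivial connected finite \'etale cover. The same then holds for $U$, which proves (F4).

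\smallskip
Step II) {\em Rigidity.} We use the depth argument of Schlessinger \cite{sch}. As $C$ is Cohen--Macaulay, $H^1(C^0,\hol)=H^2(C^0,\hol)=0$. The normal bundle sequence of $C^0$ identifies the $\C^*$-invariant part of $H^1(C^0,T_{C^0})$ with the part of weight $1$ of $R/(\partial_jf)_j$. This is zero by (A4), because each $M_i$ lies in the Jacobian ideal.

For the $\C^*$-bundle $\pi:C^0\to U$ we have the exact sequence
$$0\to\hol_U\to(\pi_*T_{C^0})^{\C^*}\to T_U\to0,$$
and $H^2(U,\hol_U)=0$. Hence $H^1(U,T_U)=0$. Since $F$ is normal, the structure sheaf of a first order deformation of $F$ is the direct image of its restriction to $U$. This proves (F3).

\smallskip
Step III) {\em Automorphisms.} An automorphism of $F$ preserves the class $\hol_F(1)$, so it lifts to a graded automorphism of $R$. Let $M$ be a monomial of weight $w_i$. Then $MM_i/x_i$ has weight $1$ and is divisible by $x_i^2$. By (A4) it equals $M_i$, so that $M=x_i$. Hence the lift is diagonal.

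Composing with an element of $\C^*$, we may assume that the lift fixes $f$. Then it multiplies each $x_p$ by a $p$-th root of unity. Composing with a $d$-th root of unity in $\C^*$, we may assume that it fixes all the $x_p$. We obtain
$$\Aut(F)=\prod_{\ell\in\Lambda}\mu_\ell ,$$
where $\mu_\ell$ acts only on $x_\ell$. Every nontrivial subgroup contains some $\mu_\ell$, which fixes pointwise the divisor $\{x_\ell=0\}$. This proves (F5).

\smallskip
Step IV) {\em Discrepancies.} Let $E$ be a divisor over $F$, and write $A:=A_F(E)$. For a nonzero homogeneous $g\in R$, let $v(g)\in\Q_{\geq0}$ be the order along $E$ of the $\Q$-Cartier divisor $\{g=0\}$. Some $v(x_i)$ is zero. Set
$$\tau:=\min_iv(M_i),\qquad m_i:=v(M_i)-\tau .$$
The $m_i$ are integers, because the ratios $M_i/M_j$ are rational functions on $F$.

The vector $m$ satisfies (\ref{lattice}). Indeed, given $\ell$, by (A1) there are integers $n_p\equiv b_{\ell p}p^{-1}\pmod\ell$ with $\sum n_p=1$. Then $M_\ell\prod_pM_p^{-n_p}$ is the $\ell$-th power of a Laurent monomial of weight $0$. Hence $\ell$ divides its order along $E$, which is $m_\ell-\sum n_pm_p$.

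Choose $i$ with $m_i=0$, and choose $k\neq i$. Consider the rational top form on $F$
$$\eta:=\bigwedge_{j\neq i,k}d\log(M_j/M_k).$$
On the affine space, $df\wedge\bigwedge_{j\neq i}d\log M_j$ is a nonzero constant multiple of $M_i\bigwedge_jd\log x_j$. Comparing with the Poincar\'e residue on $C^0$ and contracting with the Euler vector field, we find that the divisor of $\eta$ on $F$ is $\{M_i=0\}-\sum_j\{x_j=0\}$. Therefore
$$\ord_E\eta=A-1+\tau-\sum_jv(x_j).$$
Being logarithmic, $\eta$ has at most a simple pole along $E$. Moreover $\sum_jv(x_j)=\sum_jr_jv(M_j)=\langle r,m\rangle+(1+\delta)\tau$. We conclude that
\begin{equation}\label{discr}
A\geq\langle r,m\rangle+\delta\tau\geq\langle r,m\rangle .
\end{equation}

Suppose that $A<2$. By (A5), $m$ is $0$ or some $e_j$. Now
$$\sum_iv(x_i)e_i=m+\tau\sum_iw_ie_i .$$
So $v(x_i)=\tau w_i$ for all $i$, except that $v(x_j)=\tau w_j+1$ when $m=e_j$. As some $v(x_i)$ is zero, we get $\tau=0$. Thus at most one coordinate vanishes on the centre of $E$, and $F$ is smooth at its generic point. Since $A<2$, the divisor $E$ is not exceptional. This proves (F1).

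\smallskip
Step V) {\em The global log canonical threshold.} We keep the notation of Step IV, with $E$ arbitrary. First we bound $\tau$. If some $v(x_p)$ is zero, then $\tau=0$. Otherwise $v(x_\ell)=0$ for some $\ell$, and
$$\tau\leq v(M_\ell)\leq\sum_pv(x_p)=\sum_p\frac{m_p+\tau}p\leq4A+\frac\tau2$$
by (\ref{lower}) and (\ref{discr}). In both cases $\tau\leq8A$. Also $m_3\leq3A$, so that $v(M_3)\leq11A$.

The function $v$ defines a $\C^*$-invariant valuation on $C$. It is a multiple of a divisorial valuation, and its log discrepancy is again $A$ (log discrepancies being extended by homogeneity). To see this, choose $j$ with $v(x_j)=0$. The slice $C_j:=C\cap\{x_j=1\}$ is a finite quasi-\'etale cover of the chart $\{x_j\neq0\}$ of $F$, and $\C^*\times C_j\to C$ is \'etale. Such maps preserve log discrepancies.

Project $C$ to $\C^{N-1}$ by forgetting $x_3$. This map is generically finite, with Jacobian $\partial_3f=3M_3/x_3$. So the restriction $v'$ of $v$ to $\C^{N-1}$ has log discrepancy
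$$A'=A+v(\partial_3f)\leq12A .$$

Let $g$ be a homogeneous polynomial of weight $\gamma>0$, not divisible by $f$, and let $k\leq\gamma/w_3$ be its degree in $x_3$. The resultant $h$ of $f$ and $g$ with respect to $x_3$ is nonzero, and lies in the ideal $(f,g)$. It is homogeneous of weight
$$3\gamma+k(1-3w_3)\leq\gamma/w_3\leq6\gamma .$$
Hence its ordinary degree is at most $6\gamma/w_{\min}$.

On a smooth variety, the log canonical threshold of a divisor is at least the inverse of its maximal multiplicity. Therefore
$$v(g)\leq v'(h)\leq A'\deg h\leq72\,\gamma A/w_{\min}.$$
Every effective $D\sim_\Q-K_F$ has the form $(\delta/\gamma)\{g=0\}$. We obtain
\begin{equation}\label{alpha}
\alpha(F)\geq\frac{w_{\min}}{72\,\delta},
\end{equation}
and (F2) follows from (A3).
\QED

\section{Existence of admissible data}

Let $N$ be a large integer. Define a large real number $L$ by $N=13L/(8\lambda)$, where $\lambda:=\log L$. All asymptotic statements refer to $N\to\infty$, and we use freely the prime number theorem. Set
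$$P:=\{\text{primes in }(L,2L]\},\qquad\Lambda_0:=\{\text{primes in }(L/2,L]\},$$
$$\Lambda^*:=\{3\}\cup\{\text{primes in }(\sqrt L,L]\}.$$
Then $|P|\sim L/\lambda$, $|\Lambda_0|\sim L/(2\lambda)$ and $\sum_{p\in P}1/p\to0$.

We shall choose a random matrix with rows indexed by $\Lambda^*$, and then discard some rows outside $\Lambda_0\cup\{3\}$ in order to adjust $\delta$. By {\bf fair bits} we mean independent random variables, uniformly distributed on $\{0,1\}$.

We need a standard Fourier estimate of Littlewood--Offord type (cf. \cite{hal}). Let $q$ be a prime, let $c_1,\dots,c_s$ be nonzero residues modulo $q$, and let $\beta_1,\dots,\beta_s$ be fair bits. Then, for every residue $a$,
\begin{equation}\label{fourier}
\Big|\Prob\Big(\sum_k\beta_kc_k=a\Big)-\frac1q\Big|\leq\frac1q\sum_{\xi=1}^{q-1}\prod_k\Big|\cos\frac{\pi\xi c_k}q\Big|\leq\frac2{\sqrt s}.
\end{equation}
The first inequality is Fourier inversion. For the second, H\"older's inequality reduces us to the case where all $c_k=1$. We then use $|\cos\pi x|\leq e^{-2\|x\|^2}$, where $\|x\|$ is the distance from $x$ to $\Z$, and compare the sum with $\int e^{-2sx^2}dx$.

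\begin{lem}\label{condition}
Choose $(b_{\ell p})\in\{0,1\}^{\Lambda^*\times P}$ uniformly among the matrices all of whose rows satisfy the congruence (A1). Let $J\subset P$, with $|J|\geq L^{0.9}$. For large $L$, an event which does not involve the columns in $J$ has at most twice the probability that it has for fair bits.
\end{lem}

\Proof
Fix $\ell\in\Lambda^*$ and $\xi\not\equiv0 \pmod \ell$. Each residue class modulo $\ell$ contains at most $2L/\ell$ elements of $P$. So $\|\xi p^{-1}/\ell\|\leq\rho$ holds for at most $4\rho L$ primes $p\in P$, where $p^{-1}$ is the inverse modulo $\ell$. For $\rho=L^{-0.1}/8$, this is at most half of $J$.

By the first inequality in (\ref{fourier}), for fair bits the sum $\sum_{p\in J}b_{\ell p}p^{-1}$ takes each value modulo $\ell$ with a probability between $(1-\epsilon)/\ell$ and $(1+\epsilon)/\ell$, where $\epsilon=L\exp(-L^{0.7}/64)$. In particular, matrices satisfying (A1) exist. Conditioning on (A1) multiplies the probability of each choice of the entries outside $J$ by at most $\big((1+\epsilon)/(1-\epsilon)\big)^L\leq2$.
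\QED

The next lemma will be applied to the matrix in order to get (A5), and to its transpose in order to get (A4). For a $q$-integral rational number $y$, let $[y]_q\in\{0,\dots,q-1\}$ be its residue.

\begin{lem}\label{random}
Let $\A$ and $\BB$ be disjoint sets of primes $\leq2L$. Assume that $\BB\subset(L/2,2L]$ and that $K:=|\BB|\geq L/(3\lambda)$. Let $(\beta_{qa})_{q\in\BB,\,a\in\A}$ be fair bits.

Consider the pairs $(u,c)\in\Z^\A\times\Z$ such that $\sum_a|u_a|\leq100L$, $0\leq c\leq L$, and $a\nmid u_a$ for some $a$. Let $\EE(u,c)$ be the event
$$\sum_{q\in\BB}\Big[c+\sum_{a\in\A}\beta_{qa}\frac{u_a}a\Big]_q\leq2L .$$
Then $\sum_{(u,c)}\Prob\,\EE(u,c)\to0$.
\end{lem}

\Proof
Put $\theta:=600\lambda$, and call $q\in\BB$ {\em low} if the corresponding residue is $\leq\theta$. These are independent events. If $\EE(u,c)$ occurs, at least $0.99K$ primes are low. Let $s$ be the number of nonzero entries of $u$.

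\smallskip
\underline{$s\leq\sqrt L$.} Choose $a$ with $a\nmid u_a$. For each integer $t$ with $|t|\leq\theta$, the integer $u_a-ta$ is nonzero and smaller than $L^2/4$ in absolute value. So it has at most one prime factor in $\BB$.

Hence, for all but $2\theta+1$ primes $q\in\BB$, the number $u_a/a$ is congruent to no such $t$. For these $q$, once the other bits are fixed, at most one value of $\beta_{qa}$ makes $q$ low. Thus $\EE(u,c)$ requires $0.98K$ successes among at most $K$ independent trials, each of probability $\leq1/2$. By Hoeffding's inequality,
$$\Prob\,\EE(u,c)\leq e^{-K/3}\leq e^{-L/(9\lambda)}.$$
The number of pairs $(u,c)$ in this case is only $\exp(O(\lambda\sqrt L))$.

\smallskip
\underline{$s>\sqrt L$.} Each nonzero $u_a$ has at most one prime factor in $\BB$. So for all $q\in\BB$, with at most one exception, at least $s/2$ of the $u_a$ are nonzero modulo $q$. By (\ref{fourier}), such a $q$ is low with probability $O(\lambda L^{-1/4})\leq L^{-1/5}$. Therefore
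$$\Prob\,\EE(u,c)\leq2^KL^{-0.98K/5}\leq L^{-K/6}\leq e^{-L/18}.$$
With $k:=\lceil3L/\lambda\rceil\geq|\A|$, the number of pairs $(u,c)$ is at most
$$(L+1)\,2^k\binom{\lfloor100L\rfloor+k}k=\exp\Big(O\Big(\frac{L\log\lambda}\lambda\Big)\Big)=e^{o(L)} .$$
In both cases the total contribution tends to zero.
\QED

Fix a subset $P'\subset P$ with $\lfloor|P|/2\rfloor$ elements. We call a matrix $b\in\{0,1\}^{\Lambda^*\times P}$ {\bf good} if its rows satisfy (A1) and the following hold.
\begin{itemize}
\item[(G1)] For each $p\in P$, $\sum_{\ell\in\Lambda_0}b_{\ell p}\geq4$ and $\sum_{\ell\in\Lambda^*}b_{\ell p}/\ell\leq3/4$.
\item[(G2)] For $\A=P$, $\BB=\Lambda_0$ and $\beta_{\ell p}=b_{\ell p}$, no event $\EE(u,c)$ occurs in which $u$ has at least $L^{0.9}$ zero entries.
\item[(G3)] For $\A=\Lambda^*$, $\BB=P'$ and $\beta_{p\ell}=b_{\ell p}$, no event $\EE(u,0)$ occurs.
\end{itemize}

\begin{lem}\label{good}
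The random matrix of Lemma \ref{condition} is good with probability tending to $1$.
\end{lem}

\Proof
Each of the events to be avoided ignores at least $L^{0.9}$ columns. By Lemma \ref{condition}, it suffices to show that the sum of their probabilities tends to zero for fair bits. For (G2) and (G3) this is Lemma \ref{random}.

The second sum in (G1) has mean $\frac16+\frac12\log2+o(1)$. Even if $b_{3p}=1$, its conditional mean is $\frac13+\frac12\log2+o(1)<0.7$. Moreover $\sum_{\ell>\sqrt L}\ell^{-2}=O(L^{-1/2})$. The first sum has mean $|\Lambda_0|/2$. By Hoeffding's inequality, (G1) fails for a given $p$ with probability at most $e^{-\kappa\sqrt L}$, for a constant $\kappa>0$. There are at most $L$ columns.
\QED

\begin{prop}\label{exist}
For large $N$ and every good matrix $b$, there is a set $\Lambda$ with $\Lambda_0\cup\{3\}\subset\Lambda\subset\Lambda^*$ and $|P|+|\Lambda|=N$, such that $(P,\Lambda,b|_{\Lambda\times P})$ is admissible.
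\end{prop}

\Proof
Conditions (A1) and (A2) hold for any such $\Lambda$.

\smallskip
Step I) {\em The choice of $\Lambda$, and (A3).} The weight $w_\ell$ depends only on the row $\ell$, and $w_\ell=(1+o(1))/\ell$ uniformly in $\ell$. The weights indexed by $P\cup\Lambda_0\cup\{3\}$ have sum $1/3+o(1)$.

The primes in $(\sqrt L,L^{0.99}]$ have weights $\leq L^{-1/2}$, whose sum tends to $\log1.98>2/3$. We add them one at a time, and stop when the total weight is
$$1-\frac1{3\lambda}+O(L^{-1/2}).$$
So far we have used $(3/2+o(1))L/\lambda$ primes. To reach $N$ we need $h\sim L/(8\lambda)$ further ones, and we take them in $(L/4,L/2]$.

The $h$ largest primes of this interval have total weight $(\log\frac43+o(1))/\lambda$, and the $h$ smallest have total weight $(\log\frac32+o(1))/\lambda$. Note that $\log\frac43<\frac13<\log\frac32$. We pass from the first set to the second by repeatedly replacing one prime by the preceding prime. The ratio of consecutive primes tends to $1$, so each move changes the total weight by $o(1/L)$.

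We stop the first time that $\sum_iw_i$ exceeds $1$. Then $\delta>0$ and $\delta=o(1/L)$, while $w_{\min}\geq1/(2L)$. This gives (A3).

\smallskip
Step II) {\em Condition (A4).} Let $\prod x_i^{k_i}$ have weight $1$. By (\ref{lower}), $\sum_\ell k_\ell/\ell<2$. In particular $\sum_\ell k_\ell\leq2L$, and also $\sum_pk_p\leq2L$. The weight equation reads
$$\sum_\ell\frac{k_\ell}\ell+\sum_p\frac1p\Big(k_p-\sum_\ell b_{\ell p}\frac{k_\ell}\ell\Big)=1,$$
and it implies $k_p\equiv\sum_\ell b_{\ell p}k_\ell/\ell\pmod p$ for every $p\in P$.

Apply (G3) to the vector $u=(k_\ell)$, extended by zero to $\Lambda^*$. We obtain $\ell\mid k_\ell$ for all $\ell$. If all $k_\ell$ vanish, then $p\mid k_p$ for all $p$, and the monomial is some $M_p$. Otherwise exactly one $k_\ell$ is nonzero, and it equals $\ell$. Then $k_p\equiv b_{\ell p}\pmod p$, so the monomial is divisible by $M_\ell$, hence equal to it.

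\smallskip
Step III) {\em Condition (A5).} Let $m$ be as in (A5). By (\ref{lower}) we have $\sum_pm_p/p<8$, so $\sum_pm_p\leq16L$. Also $\sum_\ell m_\ell\leq2L$. At least half of the $m_p$ are $\leq40\lambda$. Hence some integer $c$ with $0\leq c\leq40\lambda$ occurs at least $L^{0.9}$ times among them.

Put $u_p:=m_p-c$. Then $\sum|u_p|\leq100L$, and (A1) and (\ref{lattice}) give
$$m_\ell\equiv c+\sum_pb_{\ell p}\frac{u_p}p\pmod\ell .$$
By (G2), $u_p=p\nu_p$ for integers $\nu_p$. These are nonnegative, because $c<p$. So there are integers $\nu_\ell$ with $m_\ell=c+\sum_pb_{\ell p}\nu_p+\ell\nu_\ell$. In other words,
$$m=c\,(1,\dots,1)+\sum_{i\in I}\nu_ie_i .$$

Set $s:=c+\sum_p\nu_p$, so that $s\leq40\lambda+8<\sqrt L$. From $m_\ell\geq0$ we get $\nu_\ell\geq0$ for $\ell\neq3$, and $\nu_3\geq-\lfloor s/3\rfloor$. Therefore
$$2>\langle r,m\rangle=c\delta+s+\sum_\ell\nu_\ell\geq s-\lfloor s/3\rfloor .$$
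This forces $s\leq1$. Then all the $\nu_i$ are nonnegative, and $c+\sum_i\nu_i\leq1$. The case $c=1$ is excluded by $\min m_i=0$. Hence $m$ is $0$ or some $e_j$.
\QED

\section{Proof of the main theorems}

{\it Proof of Theorems \ref{main} and \ref{nearby}.}
Take $N=n+2$. By Proposition \ref{exist} and Theorem \ref{hyper}, each good matrix yields a Fano $n$-fold $F$ satisfying (F1)--(F5). It is terminal by (F1), superrigid by Lemma \ref{logfano}, and isolated by Theorem \ref{criterion}. Theorem \ref{nearby} is Proposition \ref{small}.

It remains to count. By Lemmas \ref{condition} and \ref{good}, the restrictions of good matrices to $\Lambda_0\times P'$ take at least $\frac14\,2^{|\Lambda_0||P'|}$ values, and $|\Lambda_0||P'|\sim(4N/13)^2$.

By superrigidity the birational class of $F$ determines $F$. Hence it determines the graded ring $R$, and the set of degrees $dw_i$ of its minimal generators. Moreover $\ell$ and $w_\ell$ determine the row $\ell$. So one birational class accounts for at most $N^N$ restrictions. We conclude because $(4/13)^2>1/11$.
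\QED

{\it Proof of Corollary \ref{answers}.}
A resolution $X$ of $F$ is rationally connected \cite{zha}, so $H^0(X,(\Omega^1_X)^{\otimes m})=0$ for $m>0$ \cite[IV.3.8]{kol}. Every variety equivalent to $X$ is birational to $F$, hence it is not ruled.
\QED

{\it Proof of Theorem \ref{three}.}
We write $\sim$ for A.Q.E.D. equivalence.

\smallskip
Step I) {\em Ruled threefolds.} Let $Y$ be a smooth projective surface, and let $Y\to\PP^2$ be a general projection, of degree $k$. The branch curve has only nodes and cusps. These correspond respectively to two simple ramification points and to one double ramification point \cite[Theorem 1.1]{cf}.

Let $W\to\PP^2$ be the Galois closure, with group $G\subset\mathfrak S_k$. At a ramification point it is locally the quotient map of $\C^2$ by one of the reflection groups $\mathfrak S_2$, $\mathfrak S_2\times\mathfrak S_2$, $\mathfrak S_3$, whose reflections are transpositions in $\mathfrak S_k$. So $W$ is smooth, and an element $g$ which fixes a point acts on the tangent space with determinant ${\rm sgn}(g)$.

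Let $G$ act on $\PP^1$ by $t\mapsto{\rm sgn}(g)\,t$. All the stabilizers of the diagonal action on $W\times\PP^1$ lie in $SL(3,\C)$. Hence, for each subgroup $H\subset G$, the quotient map by $H$ is quasi-\'etale and the quotient has canonical singularities \cite{reid}. By Hilbert's Theorem 90, this quotient is birational to $(W/H)\times\PP^1$. Taking $W/H=Y$ and then $H=G$, we get
$$Y\times\PP^1\sim W\times\PP^1\sim\PP^3 .$$

Step II) {\em Conic bundles.} Let $K$ be the function field of the base, and write the generic fibre as $a\xi^2-ab\eta^2=4$, with $a,b\in K^*$. If it has a $K$-point, the threefold is ruled. Otherwise $K(\sqrt a,\sqrt b)/K$ is Galois with group $G=(\Z/2)^2$. Let $W$ be a smooth projective $G$-equivariant model of this field.

Let the generator which changes the sign of $\sqrt a$ act on $\PP^1$ by $t\mapsto-t$, and the one which changes the sign of $\sqrt b$ by $t\mapsto1/t$. The invariant functions
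$$\xi=(t+t^{-1})/\sqrt a,\qquad\eta=(t-t^{-1})/\sqrt{ab}$$
show that $(W\times\PP^1)/G$ is birational to our conic bundle. Every nontrivial element of $G$ is an involution with fixed locus of codimension $\geq2$. So the quotient map is quasi-\'etale, and the quotient is canonical by the Reid--Tai criterion \cite{reid}. We conclude by Step I.

\smallskip
Step III) {\em Weierstrass models.} Let $B$ be a smooth projective curve, with line bundles $\LL_1,\LL_2$. Let $S:=\PP(\LL_1\oplus\LL_2)$, with tautological bundle $\LL$ and fibre coordinates $u,v$. Sections $g_4\in H^0(\LL^4)$ and $g_6\in H^0(\LL^6)$ define a projective Weierstrass model $X(g_4,g_6)\to S$, with equation
$$y^2=x^3+g_4x+g_6 .$$
The pair is called minimal if $4g_4^3+27g_6^2\neq0$ and there is no curve along which $\ord g_4\geq4$ and $\ord g_6\geq6$.

{\bf Claim:} for a minimal pair, $X(g_4,g_6)$ has canonical singularities.

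Let $12\Theta$ be the divisor of a general linear combination of $g_4^3$ and $g_6^2$. By minimality the coefficients of $\Theta$ are $<1$. Its horizontal part $\Theta_h$ has degree $1$ on each fibre $\Phi$ of $S\to B$. By inversion of adjunction, $(S,\Phi+\Theta_h)$ is log canonical near $\Phi$. It follows that $(S,\Theta)$ is klt.

Let $S'\to S$ be a log resolution of the discriminant. For an exceptional curve $E$, set
$$k_E:=\big\lfloor\min(\tfrac14\ord_Eg_4,\ \tfrac16\ord_Eg_6)\big\rfloor .$$
Then $k_E\leq\ord_E\Theta<A_S(E)$, so $k_E\leq A_S(E)-1$. We obtain a minimal Weierstrass model $X'$ over $S'$ by dividing $x$ and $y$ by the $2k_E$-th and $3k_E$-th powers of the equation of each $E$.

A minimal Weierstrass model over a smooth base, with normal crossing discriminant, has rational Gorenstein singularities \cite[Corollary 2.4]{nak}. So $X'$ is canonical. If $\omega$ is a local generator of $K_S$, the canonical sheaf of the normal Gorenstein variety $X(g_4,g_6)$ is generated by $\omega\wedge dx/y$. On $X'$ this form is a generator multiplied by the $(A_S(E)-1-k_E)$-th powers of the equations of the curves $E$. Hence it is regular on a common resolution, which proves the Claim.

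By Kawamata's theorem, on the line joining two minimal pairs the canonical fibres form an open set. So, for fixed $\LL_1$ and $\LL_2$, all minimal pairs give equivalent threefolds.

\smallskip
Step IV) {\em Del Pezzo fibrations.} The generic fibre of a del Pezzo fibration over $B$ has a Zariski dense set of $\C(B)$-points (\cite{ghs}, \cite[IV.6.10]{kol}). Blowing up general such points, we may assume that it has degree $1$. It is then given by $y^2=x^3+g_4(u,v)x+g_6(u,v)$, with binary forms over $\C(B)$.

Let $D$ be the smallest divisor on $B$ such that the coefficients of $g_j$ are sections of $\hol(jD)$, for $j=4,6$. We get a minimal pair for $\LL_1=\LL_2=\hol(D)$. After a linear change of $u,v$ over $\C$, we may assume that the pair vanishes identically neither on $\{u=0\}$ nor on $\{v=0\}$.

Let $D_1,D_2$ be disjoint sets of many general points of $B$, with equations $s_1,s_2$. Substituting $(s_1u,s_2v)$ for $(u,v)$, we obtain a pair for $\LL_i=\hol(D+D_i)$, which defines a birational threefold. The new pair does not vanish identically on the fibres over $D_1\cup D_2$, so it is again minimal.

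Now the $\LL_i$ are very ample. Let $h=h_1u^2+h_2v^2$, with $h_i\in H^0(\LL_i^2)$ general. The divisor of $h$ is reduced, so $(h^2,0)$ is minimal. By Step III our threefold is equivalent to $X(h^2,0)$. Setting $v=1$, $x=hz$, $y=h^2\eta$ and $\xi=u\eta$, its equation becomes
$$h_1\xi^2+h_2\eta^2=z^3+z .$$
This is a conic bundle over $B\times\PP^1$, and Step II applies.

\smallskip
Step V) By the minimal model program, any other uniruled threefold is birational to a $\Q$-factorial terminal Fano threefold of Picard number $1$. These form a bounded family \cite{kaw92}. So they occur in finitely many flat families with connected base and canonical fibres, and give finitely many classes.
\QED

\section{Remarks and questions}

1) By (\ref{alpha}) and Step I of Proposition \ref{exist}, $\alpha(F)$ tends to infinity with the dimension, although all the discrepancies of $F$ are at least $1$.

2) Step II of the last proof works in every dimension. Thus every conic bundle has a birational model with canonical singularities which admits a ruled quasi-\'etale cover. The case of conic bundles is singled out in \cite{cat} in connection with Question 6.

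3) Our results concern algebraic families. We make no claim about $\C$-Q.E.D. equivalence, which allows one to pass through non algebraic complex spaces.

\medskip
{\bf Question 1:} What is the least dimension of a uniruled variety which is not equivalent to projective space? We have not computed the dimension from which Theorem \ref{main} holds. By Theorem \ref{three}, an example of dimension $3$ would be birational to a Fano threefold, and to no Mori fibre space over a base of positive dimension.

{\bf Question 2:} Is every smooth Fano variety equivalent to projective space?

{\bf Question 3:} Do the rationally connected varieties of a fixed dimension form finitely many A.Q.E.D. classes?

\end{document}
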